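\documentclass{article}
\usepackage[text={155mm,220mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Fc}{\mathcal F}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dv}{\operatorname{div}}

\title{Minimax rates for finite mixing measures\\ without strong identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The general minimax theory of finite mixtures rests on strong identifiability, a linear independence condition that fails for many standard kernels with more than one parameter. We develop a theory that dispenses with it. For every analytic kernel on a compact parameter space, the Kolmogorov--Smirnov, maximum mean discrepancy and total variation distances between $k$-component mixtures agree up to constants, and $2k(q+1)-1$ test functions capture all of them, where $q$ is the dimension of the parameter. Ordinary identifiability then gives a sharp inverse bound with a rational exponent $r_k$, and minimum $\Phi$-distance estimators converge in Wasserstein distance at the rate $n^{-1/(2r_k)}$. Under a mild additional condition this is the minimax rate. We compute the minimax rate exactly for the gamma, negative binomial, Student $t$ and von Mises--Fisher families. For gamma mixtures, whose worst-case rate had been thought to be logarithmic, it is $n^{-1/(4k-2)}$, $n^{-1/(8k-8)}$ or $n^{-1/(8k-6)}$, according as the range of shapes has length below one, in $[1,2)$, or at least two. For Student $t$ and von Mises--Fisher mixtures it is $n^{-1/(4k-2)}$, although strong identifiability fails at every point. In all these cases one estimator attains the rate for every $k$, with no upper bound on the number of components.
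\end{abstract}

\tableofcontents

\section{Introduction}

The parameters of a finite mixture are collected in its mixing measure, and a basic question is how accurately this measure can be estimated from $n$ observations. Chen \cite{chen} approached the question through \emph{strong identifiability}, the linear independence of the kernel and its derivatives at distinct parameter values, and Nguyen \cite{nguyen} formulated it in Wasserstein distances. Under this condition the minimax rate for $k$ components is $n^{-1/(4k-2)}$, as shown by Heinrich and Kahn \cite{hk}; see \cite{wy,doss} for Gaussian location mixtures and \cite{vpot} for refined losses. Wei, Mukherjee and Nguyen \cite{wmn} unified these results through minimum $\Phi$-distance estimators, which match the integrals of a class $\Phi$ of test functions. They also reduced the number of derivatives that must be independent.

Linear independence nevertheless fails for many of the kernels used in practice. The Gaussian kernel with unknown variance solves the heat equation. The Student $t$ and von Mises--Fisher kernels solve elliptic equations in their parameters. A derivative of a gamma density is a combination of two gamma densities. Ho and Nguyen \cite{hn15,hn16,hn19} began the study of such \emph{weakly identifiable} families, one family at a time and around a fixed true measure; see also \cite{zz}. The minimax rates known to us concern Gaussian kernels with two components \cite{hp,mh} or with a common covariance \cite{wy,bui}. The recent survey \cite{nw} describes the theory beyond strong identifiability as incomplete. In particular, there has been no general theorem saying that the minimax rate is a power of $n$, or that any given estimator attains it.

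This paper gives such a theorem for analytic kernels. Its central inequality is the following. If $\Phi$ comes from a separating class of bounded functions of the data, and the model is identifiable in the ordinary sense, then for all mixing measures $G,H$ with at most $k$ atoms
\begin{equation}\label{eq:main}
W_1^{r_k}(G,H)\ \lesssim\ V(P_G,P_H)\ \asymp\ \sup_{\phi\in\Phi}|G\phi-H\phi| .
\end{equation}
Here $V$ is the total variation distance, and the rational exponent $r_k$ cannot be lowered. The equivalence on the right needs no identifiability at all. It says that minimum $\Phi$-distance estimators lose nothing at the singularities of the model, whatever these are. We deduce that, under any one of three mild conditions, they attain the minimax rate, which is $n^{-1/(2r_k)}$ (Theorem~\ref{thm:minimax}). Under two of these conditions the maximum likelihood estimator does so as well, with no logarithmic factor.

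The proof also shows that $r_k$ depends only on the linear relations among the derivatives of the kernel. Any analytic function that obeys these relations may be used as a test function. This lets us compute the minimax rate for several classical families, for every $k\ge2$ (Table~\ref{tab:rates}). For gamma mixtures with two shapes differing by one, Ho and Nguyen described the best possible rate as logarithmic and left the upper bound open \cite[Table 1]{hn15}. The rate turns out to be polynomial, with two phase transitions. For Student $t$ and von Mises--Fisher mixtures, the failure of strong identifiability has no effect on the minimax rate.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Kernel & $r_k$ & Minimax rate in $W_1$\\
\hline
Gamma or negative binomial, $L<1$ & $2k-1$ & $n^{-1/(4k-2)}$\\
Gamma or negative binomial, $1\le L<2$ & $4k-4$ & $n^{-1/(8k-8)}$\\
Gamma or negative binomial, $L\ge2$ & $4k-3$ & $n^{-1/(8k-6)}$\\
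Student $t$, unknown location and scatter matrix & $2k-1$ & $n^{-1/(4k-2)}$\\
Von Mises--Fisher, unknown direction and concentration & $2k-1$ & $n^{-1/(4k-2)}$\\
\hline
\end{tabular}
\caption{$L$ is the length of the interval of shapes. Only the first row is strongly identifiable.}
\label{tab:rates}
\end{table}

The von Mises--Fisher family is one of the open directions listed in \cite[Section 5]{wmn}. We address two more. The smallest number of test functions needed for an optimal estimator is found up to a factor of about two (Theorem~\ref{thm:geometry}). The known upper bound on the number of components is removed, at no cost in rate for the kernels of Table~\ref{tab:rates} (Theorem~\ref{thm:adapt}).

Several of our tools have precedents. Noetherian arguments were used by Belkin and Sinha \cite{bs} to prove polynomial learnability of families with polynomial moments, and by Watanabe \cite{watanabe} to study the Kullback--Leibler divergence from a fixed distribution. C\^arstea \cite{carstea} derives H\"older stability from uniqueness for analytic inverse problems. These works do not identify minimax rates, for which one needs the uniform Lipschitz equivalence in \eqref{eq:main}. That about twice as many measurements as parameters suffice for injectivity is known from \cite{sontag,amir}. Local entropy bounds that remove logarithmic factors were obtained for location mixtures in \cite{gvh,doss,hm}. Our treatment of gamma mixtures adapts the zero counting of Atkinson and Sharma \cite{as} for Birkhoff interpolation, which was applied to sums of shifted powers in \cite{gk}. For elliptic kernels we use the similarity principle of Bers and Vekua \cite{vekua}; the problem that arises is one of recovering point sources, for which see \cite{rz}. Differential equations satisfied by the kernel also obstruct the identifiability of infinite mixtures \cite{pde}.

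Section~\ref{sec:general} contains the general theory and Section~\ref{sec:instances} the explicit rates. Section~\ref{sec:pointwise} treats pointwise rates and an unknown number of components, and Section~\ref{sec:discussion} lists open questions. The proofs are in the Appendix.

\subsection{Notation}
The parameter space $\Theta\subset\R^q$ is compact, connected and semialgebraic, and has more than one point; a box or a ball is typical. The kernel $P_\theta$ has density $p(x\mid\theta)$ with respect to a $\sigma$-finite measure $\lambda$, and $D^\alpha$ denotes a derivative in $\theta$. We write $[N]=\{1,\dots,N\}$. The set of probability measures on $\Theta$ with at most $k$ atoms is $\Gc_k$, and $\Gc_{k,c_0}$ is the subset in which every atom has mass at least $c_0\in[0,1]$. Both are compact for the Wasserstein distance $W_1$.

For a finitely supported signed measure $\mu$, put $\mu u=\int u\,d\mu$, $p_\mu=\int p(\cdot\mid\theta)\,d\mu$ and $P_\mu f=\int fp_\mu\,d\lambda$. Let $\|\mu\|_{\BL}$ be the supremum of $|\mu\varphi|$ over $1$-Lipschitz functions with $|\varphi|\le1$, so that $W_1(G,H)\asymp\|G-H\|_{\BL}$. The total variation and Hellinger distances are given by $V(P_G,P_H)=\frac12\|p_G-p_H\|_1$ and $h^2(P_G,P_H)=\frac12\|\sqrt{p_G}-\sqrt{p_H}\|_2^2$.

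The constants in $\lesssim$ and $\asymp$ may depend on the kernel, $\Theta$, $c_0$, the test functions and the bound on the number of atoms. They do not depend on $n$ or on the measures being compared.

\section{A general theory for analytic kernels}\label{sec:general}

We observe i.i.d.\ $X_1,\dots,X_n$ from $P_{G^*}$, with empirical measure $P_n$. In this section $G^*$ belongs to $\Gc=\Gc_{k,c_0}$. The main case is $c_0=0$, where $\Gc=\Gc_k$. The model is \emph{identifiable} on $\Gc$ if $G\mapsto P_G$ is injective there.

\subsection{Analytic kernels and their relations}

\begin{definition}\label{def:analytic}
Suppose that, for almost every $x$, $p(x\mid\cdot)$ is given on a fixed complex neighborhood of $\Theta$ by a holomorphic function that is real at real points. For $\theta,\theta'\in\Theta$ and small $\rho>0$ let
\[
\overline p_{\theta,\rho}=\sup_{z\in\Cb^q,\,|z-\theta|<\rho}|p(\cdot\mid z)|,\qquad
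\underline p_{\theta,\rho}=\inf_{z\in\Theta,\,|z-\theta|<\rho}p(\cdot\mid z),\qquad
J_\rho(\theta,\theta')=\int\frac{\overline p_{\theta,\rho}^{\,2}}{\underline p_{\theta',\rho}}\,d\lambda ,
\]
with $0/0=0$. The kernel is \emph{analytic} if for every $\theta$ there is $\rho$ with $J_\rho(\theta,\theta)<\infty$. It has \emph{comparable tails} if for every pair $\theta,\theta'$ there is $\rho$ with $J_\rho(\theta,\theta')<\infty$.
\end{definition}

An exponential family is analytic if its natural parameter is an analytic function of $\theta$ with values in the interior of the natural parameter space. Indeed, both envelopes are then within a factor $Ce^{C\rho|t(x)|}$ of $p(x\mid\theta)$, where $t$ is the sufficient statistic. If $t$ is bounded, the tails are comparable. The Student $t$ kernel on $\R^d$ with $\nu$ degrees of freedom is analytic with comparable tails, since all its envelopes are of order $(1+|x|)^{-\nu-d}$.

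\begin{definition}
A \emph{relation} of the kernel is a functional $Tu=\sum_{i,\alpha}a_{i\alpha}D^\alpha u(\theta_i)$, with finitely many terms and $\theta_i\in\Theta$, such that $Tp(x\mid\cdot)=0$ for almost every $x$. The relations are \emph{local} if each is a sum of relations supported at single points.
\end{definition}

Strong identifiability of every order means that zero is the only relation. The Gaussian kernel with unknown mean and covariance has nonzero relations. They are local, because distinct Gaussian densities are linearly independent over the polynomials in $x$. The gamma kernel has relations that are not local.

As in \cite{wmn}, a class $\Fc$ of measurable functions of the data defines the test functions $\Phi=\{\theta\mapsto P_\theta f:f\in\Fc\}$, the distance $D_\Phi(G,H)=\sup_{f\in\Fc}|P_Gf-P_Hf|$, and the \emph{minimum $\Phi$-distance estimator}
\begin{equation}\label{eq:est}
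\hat G_n\in\operatorname*{argmin}_{G\in\Gc}\ \sup_{f\in\Fc}|P_Gf-P_nf| .
\end{equation}
Put $Z_n=\sup_{f\in\Fc}|P_nf-P_{G^*}f|$. The triangle inequality gives $D_\Phi(\hat G_n,G^*)\le2Z_n$.

\begin{definition}
A class $\Fc$ of functions bounded by one is \emph{separating} if no nonzero linear combination of the functions $D^\alpha p(\cdot\mid\theta)$, $\theta\in\Theta$, is orthogonal to all of $\Fc$. It is \emph{admissible} if, in addition, $\E Z_n\le C_0n^{-1/2}$ for all $n$ and all finitely supported $G^*$.
\end{definition}

The indicators of orthants are admissible, and give the Kolmogorov--Smirnov (KS) distance. So is the unit ball of a reproducing kernel Hilbert space whose kernel is bounded by one and embeds signed measures injectively. This gives the maximum mean discrepancy (MMD). See \cite[Section 3.1]{wmn} for the bounds on $\E Z_n$. An admissible class exists on any sample space. The derivatives of an analytic kernel span a separable subspace of $L^1$, so there is a separating sequence $(f_j)$, and $\{f_j/j\}$ is admissible.

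\subsection{Information geometry of finite mixture models}

The next lemma takes the place of strong identifiability. It says that a function obeying the relations of the kernel is controlled by the mixture distribution, uniformly as atoms collide or weights vanish.

\begin{lem}[Transfer of relations]\label{lem:transfer}
Let the kernel be analytic, $\Fc$ separating and $N\ge1$. Let $u$ be a real-analytic map from an open set $U\subset\R^q$ to a real Banach space.
\begin{enumerate}
\item Let $\theta_1^0,\dots,\theta_N^0\in U\cap\Theta$, not necessarily distinct. Suppose that $Tu=0$ for every relation $T$ supported on these points. Then there are a finite set $\Fc_0\subset\Fc$ and a constant $C$ such that
\begin{equation}\label{eq:transfer}
\Big\|\sum_{i=1}^Nc_iu(\theta_i)\Big\|\le C\max_{f\in\Fc_0}\Big|\sum_{i=1}^Nc_iP_{\theta_i}f\Big|
\end{equation}
for all $c\in\R^N$ and all $\theta_i\in\Theta$ close enough to $\theta_i^0$.
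\item Let $K\subset U\cap\Theta$ be compact, and suppose that $Tu=0$ for every relation supported in $K$. Then \eqref{eq:transfer} holds, for some finite $\Fc_0$ and some $C$, for all $c\in\R^N$ and all $\theta_i\in K$.
\end{enumerate}
\end{lem}

\begin{thm}[Equivalence of distances]\label{thm:geometry}
Let the kernel be analytic and $\Fc$ separating.
\begin{enumerate}
\item For every $N$ there is a finite set $\Fc_0\subset\Fc$ such that $\|p_\mu\|_1\lesssim\max_{f\in\Fc_0}|P_\mu f|$ for all signed measures $\mu$ on $\Theta$ with at most $N$ atoms. In particular $D_\Phi(G,H)\asymp V(P_G,P_H)$ on $\Gc_k$.
\item There are $2k(q+1)-1$ functions $f_j$ in the linear span of $\Fc$ such that $\max_j|P_Gf_j-P_Hf_j|\asymp V(P_G,P_H)$ on $\Gc_k$.
\item Suppose that the model is identifiable on $\Gc$, and that either $c_0>0$ or the tails are comparable. Then $h(P_G,P_H)\asymp V(P_G,P_H)$ on $\Gc$.
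\end{enumerate}
\end{thm}

\begin{rem}
If $\Theta$ has an interior point, invariance of domain shows that at least $k(q+1)-1$ continuous test functions are needed just to distinguish the members of $\Gc_k$. So the count in (b) is optimal up to a factor of about two. By comparison, the moment method of \cite{wmn} uses $\binom{2k-1+q}{q}$ test functions.
\end{rem}

\subsection{Inverse bounds and minimax rates}

\begin{thm}[Minimax rate]\label{thm:minimax}
Let the kernel be analytic, the model identifiable on $\Gc=\Gc_{k,c_0}$, and $\Fc$ admissible.
\begin{enumerate}
\item There is a rational number $r\ge1$ such that, for $0<\delta\le1$,
\begin{equation}\label{eq:modulus}
\sup\{W_1(G,H):G,H\in\Gc,\ V(P_G,P_H)\le\delta\}\asymp\delta^{1/r}.
\end{equation}
The estimator \eqref{eq:est} satisfies $\sup_{G^*\in\Gc}\E W_1(\hat G_n,G^*)\lesssim n^{-1/(2r)}$. The same holds if $\Fc$ is replaced by the functions of Theorem~\ref{thm:geometry}(b).
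\item Suppose that one of the following holds: \textup{(i)} $c_0>0$; \textup{(ii)} the tails are comparable; \textup{(iii)} the relations are local. Then, with the infimum taken over all estimators,
\[
\inf_{\tilde G_n}\sup_{G^*\in\Gc}\E W_1(\tilde G_n,G^*)\asymp n^{-1/(2r)} .
\]
\item Under \textup{(i)} or \textup{(ii)}, the maximum likelihood estimator $\check G_n$ over $\Gc$ satisfies $\sup_{G^*\in\Gc}\E h^2(P_{\check G_n},P_{G^*})\lesssim1/n$ and attains the rate in \textup{(b)}.
\item Under \textup{(i)} or \textup{(ii)}, each $G_0\in\Gc$ has a rational exponent $r(G_0)$ with the following property. For every small enough $\rho>0$, the minimax risk over $\{G^*\in\Gc:W_1(G^*,G_0)\le\rho\}$ is of order $n^{-1/(2r(G_0))}$, with constants depending on $G_0$ and $\rho$. Both $\hat G_n$ and $\check G_n$ attain it. The function $r(G_0)$ takes finitely many values.
\end{enumerate}
\end{thm}

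We write $r_k$ for the exponent in \eqref{eq:modulus} when $c_0=0$.

\begin{rem}
The estimators use neither the exponent nor the location of the singularities. For example, by (iii) the minimum KS and MMD estimators are minimax optimal for Gaussian mixtures with unknown means and covariances, for every $k$ and every fixed dimension. We do not compute $r_k$ for that kernel here. The theorem does not formally contain the results of \cite{wmn}, which need only finitely many derivatives and control the larger loss $W_{2k-1}$.
\end{rem}

\section{Instances with explicit minimax rates}\label{sec:instances}

In this section $c_0=0$ and $k\ge2$. No separation between components is assumed. Whenever we state a minimax rate, it is over $\Gc_k$ in $W_1$, and it is attained by \eqref{eq:est} for every admissible $\Fc$.

\subsection{Gamma and negative binomial mixtures}

Let $p(x\mid a,b)=b^ax^{a-1}e^{-bx}/\Gamma(a)$ for $x>0$, and let $\Theta=[a_-,a_+]\times[b_-,b_+]$ with $0<a_-\le a_+$ and $0<b_-<b_+$. Put $L=a_+-a_-$. When $L\ge1$, the identity
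\[
\partial_bp(x\mid a,b)=\frac ab\big(p(x\mid a,b)-p(x\mid a+1,b)\big)
\]
is a relation between distant points of $\Theta$.

\begin{thm}\label{thm:gamma}
For gamma mixtures the minimax rate is $n^{-1/(2r_k)}$, where
\[
r_k=\begin{cases}2k-1,&L<1,\\ 4k-4,&1\le L<2,\\ 4k-3,&L\ge2.\end{cases}
\]
\end{thm}

\begin{exa}
Let $k=2$, $L\ge2$ and $u=(3+2\sqrt3)^{-1/2}$. The functions
\[
F_+(y)=e^{y}+2uy^2e^{-uy/\sqrt3},\qquad F_-(y)=e^{-y}+2ye^{uy}
\]
have the same Taylor coefficients through order four. After normalization, $x^{a-1}e^{-bx}F_\pm(\epsilon x)$ are two-component gamma mixtures. Their Hellinger distance is $O(\epsilon^5)$, while their mixing measures are at distance of order $\epsilon$. This pair gives the rate $n^{-1/10}$. Its weights are of orders $1$, $\epsilon$ and $\epsilon^2$.
\end{exa}

\begin{rem}
Ho and Nguyen \cite{hn15,hn16} showed that $V\gtrsim W_s^s$ fails for every $s\ge1$ at certain gamma mixtures. So the inverse bounds of \cite{wmn} cannot hold for this kernel. There is no conflict with \eqref{eq:main}, because $W_1^s$ can be much smaller than $W_s^s$. Since $W_s^s\lesssim W_1$, Theorem~\ref{thm:gamma} gives a polynomial rate in every fixed $W_s$.
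\end{rem}

The exponent is unchanged when the data pass through any channel that preserves the relations.

\begin{cor}\label{cor:channel}
Let $Q(y\mid x)$ be a transition density such that $g\mapsto\int Q(\cdot\mid x)g(x)\,d\lambda$ is injective on $L^1(\lambda)$. If $p$ is analytic and identifiable on $\Gc_k$, then so is the kernel $\int Q(y\mid x)p(x\mid\theta)\,d\lambda$, and the two have the same $r_k$. In particular, Theorem~\ref{thm:gamma} holds for the negative binomial kernel
\[
\frac{\Gamma(a+y)}{y!\,\Gamma(a)}\,\frac{b^a}{(1+b)^{a+y}},\qquad y=0,1,2,\dots
\]
\end{cor}

\subsection{Student $t$ and von Mises--Fisher mixtures}

Identify $\R^2$ with $\Cb$, and let $\partial,\bar\partial$ be the Wirtinger derivatives.

\begin{definition}
An analytic kernel with $q=2$ is \emph{elliptic} if the following hold.
\begin{enumerate}
\item There are an open disc $U\supset\Theta$ and a positive real-analytic function $\sigma$ on a neighborhood of $\overline U$ such that $\dv_\theta(\sigma\nabla_\theta p)=0$ near $\Theta$.
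\item For distinct $\theta_i\in\Theta$, the functions $p(\cdot\mid\theta_i)$, $\partial^jp(\cdot\mid\theta_i)$ and $\bar\partial^jp(\cdot\mid\theta_i)$, $j\ge1$, are linearly independent over $\Cb$.
\end{enumerate}
\end{definition}

Condition (a) rules out strong identifiability of order two at every point. Condition (b) says that all relations come from the equation in (a).

\begin{thm}\label{thm:elliptic}
Suppose that $\Theta$ has an interior point. Then $r_k=2k-1$, and the minimax rate is $n^{-1/(4k-2)}$, for each of the following kernels:
\begin{enumerate}
\item any elliptic kernel;
\item the Student $t$ kernel on $\R^d$, $d\ge1$, with known degrees of freedom $\nu>0$ and parameter $\theta=(m,\Sigma)$, where $m$ is the location and $\Sigma$ the positive definite scatter matrix;
\item the von Mises--Fisher kernel $p(x\mid\theta)\propto e^{\theta\cdot x}$ on the unit sphere of $\R^d$, $d\ge2$, with $\theta\in\R^d$;
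\item any analytic kernel with no nonzero relation.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)} the maximum likelihood estimator also attains this rate.
\end{thm}

Case (d) is the classical one \cite{hk,wmn}. We include it for use in the next section.

\section{Pointwise convergence and an unknown number of components}\label{sec:pointwise}

We now assume only that $G^*$ has finite support. Let $\hat G_n(j)$ be the estimator \eqref{eq:est} over $\Gc_j$. Following \cite{hk,wmn}, put
\[
a_n=\frac{C_0+\sqrt{2\log n}}{\sqrt n},\qquad
\hat k_n=\min\Big\{j\ge1:\sup_{f\in\Fc}|P_{\hat G_n(j)}f-P_nf|\le a_n\Big\}.
\]
If there is no such $j$, the estimators below are defined arbitrarily. The plug-in estimator $\hat G_n(\hat k_n)$ was designed for pointwise convergence. The first part of the next theorem shows that it can be minimax optimal as well. The second part gives the parametric pointwise rate without the first-order identifiability required in \cite{hk,wmn}.

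\begin{thm}\label{thm:adapt}
Let the kernel be analytic and identifiable on every $\Gc_k$, let $\Fc$ be admissible, and let $n\ge2$.
\begin{enumerate}
\item For the gamma and negative binomial kernels, and for the kernels of Theorem~\ref{thm:elliptic},
\[
\sup_{G^*\in\Gc_k}\E W_1(\hat G_n(\hat k_n),G^*)\lesssim n^{-1/(2r_k)}\qquad\text{for every }k\ge2 .
\]
\item For a general kernel there is an estimator $\tilde G_n$, not depending on $k$, such that $\E W_1(\tilde G_n,G^*)\le C(G^*)n^{-1/2}$ for every finitely supported $G^*$, and
\[
\sup_{G^*\in\Gc_k}\E W_1(\tilde G_n,G^*)\lesssim(\log n/n)^{1/(2r_k)}\qquad\text{for every }k\ge1 .
\]
\end{enumerate}
\end{thm}

\section{Discussion}\label{sec:discussion}

Under the conditions of Theorem~\ref{thm:minimax}, finding the minimax rate of a mixture model reduces to computing one rational number from the relations of its kernel. We have no general formula for this number. A natural next case is the inverse Gaussian kernel, whose equation is hyperbolic.

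Our results have three further limitations. The constants come from Noetherian and compactness arguments, so we do not know how they depend on $k$ and $q$. The general lower bound needs one of the conditions (i)--(iii); the gamma kernel can violate all three, and is handled by a direct construction. Finally, kernels whose support or points of non-smoothness move with the parameter are not analytic in the sense of Definition~\ref{def:analytic}, and are not covered.

\appendix

\section{Proofs for Section \ref{sec:general}}

For an analytic kernel and small $\rho$, the Cauchy--Schwarz inequality gives $\int\overline p_{\theta,\rho}\,d\lambda\le J_\rho(\theta,\theta)^{1/2}<\infty$. For a function $E\ge0$, let $L^\infty_E$ be the Banach space of functions $g$ with $|g|\le CE$ almost everywhere, normed by the least such $C$. By Cauchy's estimates, $z\mapsto p(\cdot\mid z)$ is real-analytic on $\{|z-\theta|<\rho\}$ as a map into $L^\infty_E$ whenever $E\ge\overline p_{\theta,\rho}$. It is therefore also real-analytic as a map into $L^1$.

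We call a set or function \emph{definable} if it is globally subanalytic, that is, definable in the structure $\R_{\rm an}$. We use the following facts from \cite{vddm}.
\begin{enumerate}[label=(O\arabic*)]
\item Semialgebraic sets are definable, and so is the restriction to a compact semialgebraic set of a function analytic near it. Definability is preserved by Boolean operations, projections, closures and suprema over definable families. Dimension does not increase under definable maps or closure. The dimension of a definable set is at most that of its projection plus the largest dimension of a fiber.
\item If $\omega(\delta,y)$ is definable, there is a finite set $S\subset\mathbb Q$ such that, for each $y$, either $\omega(\delta,y)=0$ for all small $\delta>0$, or $\omega(\delta,y)\sim c(y)\delta^s$ as $\delta\downarrow0$, with $c(y)\ne0$ and $s\in S$.
\item A definable surjection has a definable section. Given a definable map on a compact definable set, the set has a finite partition into $C^1$ submanifolds, called strata, on each of which the map is $C^1$. These can be chosen so that, for each stratum $S$, the set $\overline S\setminus S$ is a union of strata of smaller dimension.
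\end{enumerate}
We describe mixing measures by their weights and atoms. Then $\Gc$ and $W_1$ are semialgebraic, and $G\mapsto P_Gf$ is definable for each bounded $f$.

\subsection{Proof of Lemma \ref{lem:transfer}}

Let $B$ be the Banach space. For $z=(c,\theta_1,\dots,\theta_N)$ put
\[
\Psi(z)=\sum_ic_iu(\theta_i),\qquad g_f(z)=\sum_ic_i\int fp(\cdot\mid\theta_i)\,d\lambda .
\]
Both sides of \eqref{eq:transfer} are homogeneous in $c$, and the unit sphere and $K^N$ are compact. So it suffices, for both parts, to prove \eqref{eq:transfer} near a fixed point $z^0=(c^0,\theta_1^0,\dots,\theta_N^0)$.

Let $\mathcal O$ be the ring of germs of real-analytic functions at $z^0$. It is a Noetherian local ring; let $\mathfrak m$ be its maximal ideal. The ideal $\mathcal I$ generated by $\{g_f:f\in\Fc\}$ is generated by $\{g_f:f\in\Fc_0\}$ for some finite $\Fc_0\subset\Fc$.

We claim that $\xi\circ\Psi\in\mathcal I$ for every $\xi$ in the dual space $B^*$. Fix $s\ge1$. A linear form on the finite-dimensional space $\mathcal O/\mathfrak m^s$ is a differential operator evaluated at $z^0$. Applied to $\sum_ic_iv(\theta_i)$, it gives $Tv$, where $T$ is a combination of derivatives at the points $\theta_i^0$ that does not depend on $v$. Suppose that the form vanishes on every $g_f$. Then $\int f\,Tp\,d\lambda=0$ for all $f\in\Fc$, so $T$ is a relation because $\Fc$ is separating. Hence $Tu=0$, and the form vanishes on $\xi\circ\Psi$. By linear algebra, $\xi\circ\Psi\in\mathcal I+\mathfrak m^s$. Krull's intersection theorem states that $\bigcap_s(\mathcal I+\mathfrak m^s)=\mathcal I$, which proves the claim.

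For large integers $m$, let $A_m$ be the set of $\xi\in B^*$ such that
\[
|\xi(\Psi(z))|\le m\max_{f\in\Fc_0}|g_f(z)|\qquad\text{whenever }|z-z^0|\le1/m .
\]
These sets are closed, convex and symmetric, and by the claim they cover $B^*$. By Baire's theorem one of them has an interior point, and hence contains a ball centered at the origin. Taking the supremum over that ball gives \eqref{eq:transfer} near $z^0$. \qed

\subsection{Proof of Theorem \ref{thm:geometry}}

(a) Apply Lemma~\ref{lem:transfer}(b) to $u(\theta)=p(\cdot\mid\theta)\in L^1$ with $K=\Theta$. The bound $D_\Phi\le2V$ is immediate.

For the rest of this appendix fix $\Fc_0=\{f_1,\dots,f_M\}$ as in (a) with $N=2k$, and put
\[
Y(G)=(P_Gf_j)_{j\in[M]},\qquad D_0(G,H)=\|Y(G)-Y(H)\|_\infty .
\]
Then $D_0\asymp V$ on $\Gc_k$, and $D_0$ is definable.

(b) Let $m=k(q+1)-1$. Let $S$ be the closure of the set of vectors $(Y(G)-Y(H))/D_0(G,H)$, over $G,H\in\Gc_k$ with $D_0(G,H)>0$. By (O1), $S$ is a compact definable set of unit vectors with $\dim S\le2m$. The set of pairs $(A,s)\in\R^{(2m+1)\times M}\times S$ with $As=0$ has dimension at most $2m+(2m+1)(M-1)<(2m+1)M$. So some matrix $A$ annihilates no point of $S$, and by compactness $\|As\|_\infty\gtrsim1$ on $S$. The $2m+1$ functions $\sum_lA_{jl}f_l$ have the required property.

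(c) We first record a pointwise bound. Suppose that $J_{\rho_j}(\theta_j,\theta_j')<\infty$ for $j$ in a finite set, and let $K$ be the set of points of $\Theta$ at distance at most $\rho_j/2$ from some $\theta_j$. Put $E=\sum_j\overline p_{\theta_j,\rho_j}$. Lemma~\ref{lem:transfer}(b) in the space $L^\infty_E$, together with (a), gives $|p_G-p_H|\lesssim D_0(G,H)E$ for $G,H\in\Gc_k$ supported in $K$. Suppose also that $G$ gives mass at least $c>0$ to the open ball of radius $\rho_j$ about $\theta_j'$, for each $j$. Then $p_G\ge c\,\underline p_{\theta_j',\rho_j}$ for each $j$, and so
\begin{equation}\label{eq:envelope}
|\sqrt{p_G}-\sqrt{p_H}|\lesssim D_0(G,H)\,F,\qquad F=\sum_j\overline p_{\theta_j,\rho_j}\big/\underline p_{\theta_j',\rho_j}^{1/2}\in L^2(\lambda).
\end{equation}

Every $G_0\in\Gc$ has a neighborhood in $\Gc$ on which \eqref{eq:envelope} holds for all pairs. If $c_0>0$, let $\theta_j=\theta_j'$ run over the atoms of $G_0$. A measure in $\Gc$ close to $G_0$ has all its atoms in $K$, and has an atom near each $\theta_j$. If the tails are comparable, let every $\theta_j'$ be one fixed atom of $G_0$, and use compactness to choose the $\theta_j$ so that $K=\Theta$.

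Finitely many such neighborhoods cover $\Gc$. By identifiability and compactness, $W_1(G,H)$ is small when $D_0(G,H)$ is small. In that case $G$ and $H$ lie in a common neighborhood, and \eqref{eq:envelope} gives $h\lesssim D_0$. Otherwise $h\le1\lesssim D_0$. Finally, $V\le\sqrt2\,h$ always holds. \qed

\subsection{Proof of Theorem \ref{thm:minimax}}

We use Le Cam's two-point bound in the following form. If $h^2(P_G,P_H)\le1/(8n)$, then the laws of the two samples are within $1/2$ in total variation, and for every estimator
\begin{equation}\label{eq:lecam}
\max_{G^*\in\{G,H\}}\E W_1(\tilde G_n,G^*)\ge W_1(G,H)/8 .
\end{equation}

(a) Let $\omega(\delta)=\max\{W_1(G,H):G,H\in\Gc,\ D_0(G,H)\le\delta\}$. This function is definable and nondecreasing. It tends to zero with $\delta$, by identifiability and compactness. Since $\Theta$ is connected and $\theta\mapsto P_\theta f_j$ is Lipschitz, pairs of Dirac measures show that $\omega(\delta)\gtrsim\delta$ for small $\delta$. By (O2), $\omega(\delta)\sim c\delta^{1/r}$ for a rational $r\ge1$. This proves \eqref{eq:modulus}, and gives $W_1^r\lesssim D_0\le D_\Phi$ on $\Gc$. By Jensen's inequality,
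\[
\E W_1(\hat G_n,G^*)\lesssim\E Z_n^{1/r}\lesssim n^{-1/(2r)} .
\]
The same argument applies to the finitely many bounded functions of Theorem~\ref{thm:geometry}(b).

(b) By \eqref{eq:lecam}, it suffices to find $c>0$ such that, for all small $\delta$, some pair $G',H'\in\Gc$ satisfies
\begin{equation}\label{eq:pair}
h(P_{G'},P_{H'})\le\delta/c,\qquad W_1(G',H')\ge c\,\delta^{1/r}.
\end{equation}
Under (i) or (ii), take a pair that attains $\omega(\delta)$ and use Theorem~\ref{thm:geometry}(c).

Now assume (iii) and $c_0=0$. Taking a single $\theta_j=\theta_j'$ in \eqref{eq:envelope} shows that $h\lesssim V$ for measures supported in a small ball about any given point. If $r=1$, two nearby Dirac measures therefore satisfy \eqref{eq:pair}.

Let $r>1$. It is enough to show that every sequence $\delta\to0$ has a subsequence along which \eqref{eq:pair} holds with a fixed $c$. Take $G,H$ attaining $\omega(\delta)$, and pass to a subsequence along which their atoms converge. Split $G-H=\sum_j\mu_j$ according to the limits of the atoms. Consider the map that equals $p(\cdot\mid\theta)$ near the $j$th limit and zero near the others. Because the relations are local, it is annihilated by every relation supported on the limits. So Lemma~\ref{lem:transfer}(a) gives $\|p_{\mu_j}\|_1\lesssim\delta$ for each $j$.

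Along a further subsequence, $\|\mu_j\|_{\BL}\gtrsim\delta^{1/r}$ for one fixed $j$. Write $\mu_j=sG'-s'H'$, with $s,s'\in[0,1]$ and $G',H'\in\Gc_k$ supported near the $j$th limit. Then $|s-s'|\le\|p_{\mu_j}\|_1\lesssim\delta$. Since $r>1$, for small $\delta$ we get
\[
s\,V(P_{G'},P_{H'})\lesssim\delta,\qquad s\,W_1(G',H')\gtrsim\delta^{1/r}.
\]
The bound $W_1^r\lesssim V$ now gives $\delta/s^r\lesssim\delta/s$, so $s\gtrsim1$. As $G'$ and $H'$ are supported in a small ball, \eqref{eq:pair} follows.

(c) Fix $G^*\in\Gc$ and put $\bar p_G=(p_G+p_{G^*})/2$. The set of $G\in\Gc$ with $h(\bar p_G,p_{G^*})\le\delta$ is mapped by $Y$ into a ball of radius $C\delta$ in $\R^M$. Intersect this set with each of the finitely many neighborhoods on which \eqref{eq:envelope} holds. For $\eta\le\delta$, each intersection has an $\eta$-net for $D_0$ with at most $(C\delta/\eta)^M$ points.

Since $|\sqrt{\bar p_G}-\sqrt{\bar p_H}|\le|\sqrt{p_G}-\sqrt{p_H}|$, the bound \eqref{eq:envelope} turns these nets into brackets of $L^2$-width $C\eta$ for the functions $\sqrt{\bar p_G}$. The local bracketing entropy integral is therefore at most $C\delta$, uniformly in $G^*$. Under this condition, \cite[Theorem 7.4]{vdg} gives
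\[
\mathbb P\big(h(P_{\check G_n},P_{G^*})>t/\sqrt n\big)\le C'e^{-t^2/C'}\qquad(t\ge C'),
\]
with $C'$ depending only on $C$. Integrating and using $W_1^r\lesssim h$ proves (c).

(d) Define $\omega(\delta;G_0,\rho)$ like $\omega(\delta)$, with $G$ and $H$ restricted to the closed ball of radius $\rho$ about $G_0$. It is definable in all its arguments. Moving one atom of $G_0$ shows that it is at least a multiple of $\delta$ for small $\delta$. By (O2) it is of order $\delta^{1/r(G_0,\rho)}$, where $r(G_0,\rho)\ge1$ lies in a fixed finite set of rationals. This exponent is nondecreasing in $\rho$, so it equals a constant $r(G_0)$ for all $\rho\le2\rho_0$, where $\rho_0>0$ depends on $G_0$.

Let $\rho\le\rho_0$. The lower bound follows from \eqref{eq:lecam} and Theorem~\ref{thm:geometry}(c). For the upper bound, let $W_1(G^*,G_0)\le\rho$ and $H\in\Gc$. Either $H$ lies in the ball of radius $2\rho$, or $W_1(H,G^*)\ge\rho$ and then $D_0(H,G^*)\gtrsim1$. In both cases $W_1^{r(G_0)}(H,G^*)\lesssim D_0(H,G^*)$. We conclude as in (a) and (c). \qed

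\section{Proofs for Section \ref{sec:instances}}

For each kernel we prove an inverse bound $W_1^r\lesssim V$ on $\Gc_k$, which includes identifiability. We also construct, for all small $\epsilon$, pairs $G,H\in\Gc_k$ with
\begin{equation}\label{eq:hard}
W_1(G,H)\gtrsim\epsilon,\qquad h(P_G,P_H)\lesssim\epsilon^r .
\end{equation}
Together these give $r_k=r$. The minimax rate then follows from Theorem~\ref{thm:minimax}(a) and \eqref{eq:lecam}.

For $r=2k-1$ the construction is the usual moment matching \cite{hk,wmn}. It applies to any analytic kernel such that $\Theta$ contains a segment, starting at $\theta$ in a unit direction $v$. Let $G$ and $H$ be the positive and negative parts of
\[
2^{2-2k}\sum_{j=0}^{2k-1}(-1)^j\binom{2k-1}{j}\delta_{\theta+j\epsilon v}.
\]
They belong to $\Gc_k$, and $W_1(G,H)\ge\epsilon$. Cauchy's estimates give $|p_G-p_H|\lesssim\epsilon^{2k-1}\overline p_{\theta,\rho}$, while $p_G\ge\underline p_{\theta,\rho}$. Hence \eqref{eq:hard} holds.

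\subsection{Two interpolation lemmas}

In this subsection, constants depend only on $L$ and $N$. Consider nodes $\beta_i\in[-1,1]$, integer \emph{levels} $\ell_i\in[0,L]$ and real coefficients $c_i$, for $i\in[N]$. For $I\subset[N]$ and a smooth function $\psi$ on $[-1,1]$, put
\[
S_I\psi=\sum_{i\in I}c_i\psi^{(\ell_i)}(\beta_i).
\]
Let $\ell_I$ be the lowest level in $I$, let $N_I$ be the number of nodes of $I$ at that level, and put $d_I=2|I|-N_I-1$.

\begin{lem}\label{lem:birkhoff}
Suppose that the $\beta_i$ are distinct, and that $|S_{[N]}\beta^j|\le\delta$ for all integers $0\le j\le L+2N$. Then $[N]$ has a partition into blocks $I$, each with $|I|=1$ or $N_I\ge2$, such that for all smooth $\psi$
\begin{equation}\label{eq:block}
|S_I\psi|\lesssim\delta\,\|\psi^{(\ell_I)}\|_{C^{d_I}} .
\end{equation}
\end{lem}

\begin{proof}
It is enough to find one such block. Its complement then satisfies the hypothesis with $C\delta$ in place of $\delta$, and we use induction. After replacing $\psi$ by its derivative of order $\min_i\ell_i$, we may assume that the lowest level is zero and that the hypothesis holds for $j\le2N$.

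Attach to the nodes the following conditions on a smooth function $e$:
\[
e(\beta_i)=0\quad\text{if }\ell_i=0,\qquad\qquad e^{(\ell_i)}(\beta_i)=e^{(\ell_i+1)}(\beta_i)=0\quad\text{if }\ell_i\ge1 .
\]
Let $M_j$ be the number of conditions on derivatives of order at most $j$. Let $d$ be the least $j$ with $M_j\le j+1$, and let $I=\{i:\ell_i\le d\}$. If $d=0$, then $|I|=1$. If $d\ge1$, then $N_I=M_0\ge2$ and $d+1\le M_{d-1}\le M_d\le d+1$, so no condition has order exactly $d$. In both cases the nodes of $I$ carry exactly $d+1$ conditions. Thus $d=d_I$, and $M_j\ge j+1$ for $j\le d$.

We claim that, if $e$ satisfies the conditions of the nodes of $I$, then $e^{(j)}$ has a zero in $[-1,1]$ for every $j\le d$. We construct multisets $A_j$ of zeros of $e^{(j)}$, in which a point is listed $t$ times only if it is a zero of order at least $t$. They will satisfy
\[
|A_j|=N_I+2\,\#\{i:1\le\ell_i\le j\}-j\ \ge\ M_j-j\ \ge\ 1,
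\]
and every repeated point of $A_j$ will be a node of level at most $j$. Let $A_0$ consist of the nodes of level zero. To pass from $A_{j-1}$ to $A_j$, do three things:
\begin{enumerate}[label=\arabic*.]
\item remove one copy of each point of $A_{j-1}$;
\item add a local extremum of $e^{(j-1)}$ strictly between each two consecutive distinct points of $A_{j-1}$;
\item add two copies of each node of level $j$.
\end{enumerate}
The points that survive step 1 are nodes of lower level, so they differ from those added in steps 2 and 3. Suppose that a point is added in both steps 2 and 3. There $e^{(j-1)}$ has a local extremum and its first two derivatives vanish, so its third derivative vanishes too. The point is then a triple zero of $e^{(j)}$, as required. This proves the claim.

By the claim, the only polynomial of degree at most $d$ that satisfies the $d+1$ conditions is zero. So there is a polynomial $P$ of degree at most $d$ such that $e=\psi-P$ satisfies them. By the claim again, $P^{(j)}$ agrees with $\psi^{(j)}$ somewhere in $[-1,1]$, for each $j\le d$. Downward induction on $j$ gives $\|P\|_{C^d}\lesssim\|\psi\|_{C^d}$. The nodes outside $I$ have level above $d$. Hence $|S_I\psi|=|S_IP|=|S_{[N]}P|\lesssim\delta\|\psi\|_{C^d}$.
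\end{proof}

In one case the signs of the coefficients improve the bound. Suppose that
\begin{equation}\label{eq:signs}
N=2k\ge4,\qquad \ell_i\le1\text{ for all }i,\qquad c_1,\dots,c_k\ge0\ge c_{k+1},\dots,c_{2k}.
\end{equation}
If exactly two nodes have level zero, then under the hypotheses of Lemma~\ref{lem:birkhoff}
\begin{equation}\label{eq:signbound}
|S_{[N]}\psi|\lesssim\delta\,\|\psi\|_{C^{2k-1}} .
\end{equation}
To prove this, let the two nodes be $\beta_i<\beta_j$. Taking $\psi=1$ gives $|c_i+c_j|\le\delta$. Let $\kappa=\sum_{\ell_l=1}c_l\delta_{\beta_l}$. If $i$ and $j$ lie in the same half of $[2k]$, then $|c_i|,|c_j|\le\delta$, and we leave $\kappa$ as it is. Otherwise, add to $\kappa$ the measure with density $c_j$ on $[\beta_i,\beta_j]$. In both cases
\[
S_{[N]}\psi=\int\psi'\,d\kappa+O(\delta\|\psi\|_\infty),
\]
and $\kappa$ has one sign outside some set of $k-1$ points $t_1,\dots,t_{k-1}$. In particular, the moments of $\kappa$ of order at most $2k-2$ are $O(\delta)$.

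Let $\pi=\prod_l(\beta-t_l)$, and let $P$ be the Hermite interpolant of $\psi'$ with double nodes $t_l$. Then $\deg P\le2k-3$, the coefficients of $P$ are $O(\|\psi\|_{C^{2k-1}})$, and $|\psi'-P|\lesssim\|\psi\|_{C^{2k-1}}\pi^2$. Also $\int\pi^2d|\kappa|=|\int\pi^2d\kappa|\lesssim\delta$. This proves \eqref{eq:signbound}.

We now give each node a second coordinate $\alpha_i\in[-1,1]$, and put
\[
Sf=\sum_{i=1}^Nc_i\,\partial_\beta^{\ell_i}f(\alpha_i,\beta_i),\qquad\mu_\ell=\sum_{i:\,\ell_i=\ell}c_i\delta_{(\alpha_i,\beta_i)} .
\]

\begin{lem}\label{lem:twodim}
Let $N\ge3$ and $|c_i|\le1$. Suppose that $|S(\alpha^l\beta^j)|\le\delta$ for all $l<N$ and $j\le L+2N$. Then $\|\mu_\ell\|_{\BL}\lesssim\delta^{1/R}$ for every $\ell$, with $R=2N-3$. One may take $R=N-1$ if all levels are zero, and $R=2N-4$ under \eqref{eq:signs}.
\end{lem}

\begin{proof}
By continuity, we may assume that the $\alpha_i$ are distinct, that the $\beta_i$ are distinct, and that $0<\delta\le1$. Put $\epsilon=\delta^{1/R}$. Fix $\ell$ and a $1$-Lipschitz function $\varphi$ on $\R^2$ with $|\varphi|\le1$.

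\textbf{Step 1} (A test function that isolates one level). Choose a smooth function $\chi:\R\to[0,1]$ that equals one near each $\beta_i$, vanishes at distance more than $\epsilon$ from all of them, and satisfies $|\chi^{(j)}|\lesssim\epsilon^{-j}$. Let $s(\beta)=\int_0^\beta\chi$. Then $s'=1$ near each $\beta_i$, and $|s^{(j)}|\lesssim\epsilon^{1-j}$ for $j\ge0$. Let $\varphi_\epsilon$ be a mollification of $\varphi$ at scale $\epsilon$, and put
\[
g(\alpha,\beta)=\varphi_\epsilon(\alpha,\beta-s(\beta)),\qquad f=g\,s^\ell/\ell!\,.
\]
The function $g$ does not depend on $\beta$ near each $\beta_i$. It satisfies $|g-\varphi|\lesssim\epsilon$ and, by the chain rule, $|\partial_\alpha^m\partial_\beta^jg|\lesssim\max(1,\epsilon^{1-m-j})$. At the $i$th node, $\partial_\beta^{\ell_i}f$ equals zero if $\ell_i>\ell$, equals $g$ if $\ell_i=\ell$, and is $O(\epsilon)$ if $\ell_i<\ell$. Hence $Sf=\mu_\ell\varphi+O(\epsilon)$. It remains to show that $|Sf|\lesssim\epsilon$.

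\textbf{Step 2} (Reduction to one variable). Let $g_m(\beta)$ be the divided difference of $g(\cdot,\beta)$ at $\alpha_1,\dots,\alpha_{m+1}$, and put $f_m=g_ms^\ell/\ell!$. The function $g_m$ is constant near each $\beta_i$, and
\[
|g_m^{(j)}|\lesssim\max(1,\epsilon^{1-m-j}),\qquad|f_m^{(j)}|\lesssim\epsilon^{\ell-m-j}.
\]
With $\pi_m(\alpha)=\prod_{l\le m}(\alpha-\alpha_l)$, Newton's interpolation formula gives
\[
Sf=\sum_{m=0}^{N-1}S^mf_m,\qquad S^m\psi=S(\pi_m\psi)=\sum_{i>m}c_i\pi_m(\alpha_i)\psi^{(\ell_i)}(\beta_i).
\]
The functional $S^m$ has $N-m$ nodes and satisfies the hypothesis of Lemma~\ref{lem:birkhoff} with $C\delta$. Let $I$ be one of its blocks. There are three cases.
\begin{itemize}
\item If $\ell_I>\ell$, then $S^m_If_m=0$, because $f_m$ is a polynomial of degree at most $\ell$ near each node.
\item If $\ell_I=\ell$, then $S^m_If_m=S^m_I\psi$ for any $\psi$ with $\psi^{(\ell)}=g_m$. We apply \eqref{eq:block} to $\psi$.
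\item If $\ell_I<\ell$, we apply \eqref{eq:block} to $f_m$. Only derivatives of order at most $\ell-1+d_I$ occur.
\end{itemize}
In every case $|S^m_If_m|\lesssim\delta\max(1,\epsilon^{1-m-d_I})$. This is $O(\epsilon)$ provided that $m+d_I\le R$.

\textbf{Step 3} (Counting). If $|I|=1$, then $m+d_I=m\le N-1\le2N-4$. Otherwise $N_I\ge2$, and
\[
m+d_I\le m+2(N-m)-3=2N-3-m .
\]
This proves the general case. If all levels are zero, then $d_I=|I|-1$, so $m+d_I\le N-1$. Under \eqref{eq:signs}, the value $2N-3$ can occur only if $m=0$, $I=[N]$ and exactly two nodes have level zero. In that case \eqref{eq:signbound} allows us to replace $d_I$ by $2k-1\le2N-4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma}: the inverse bound}

Let $\mu=\sum_{i\le N}w_i\delta_{\theta_i}$, with $N\ge3$, $|w_i|\le1$ and $\theta_i\in\Theta$. We show that
\begin{equation}\label{eq:gammainv}
\|\mu\|_{\BL}^R\lesssim\|p_\mu\|_1 ,
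\end{equation}
where $R=2N-3$ in general and $R=N-1$ if $L<1$. If $L<2$ and $\mu=G-H$ with $G,H\in\Gc_k$, we show it with $R=4k-4$. Taking $N=2k$ then gives the three inverse bounds.

By compactness we may assume that each $\theta_i$ is close to a fixed point $\theta_i^0\in\Theta$. Put two indices in the same class if the corresponding fixed points have the same rate and their shapes differ by an integer. Fix a class, and let $(a,b)$ be its fixed point of smallest shape. For $i$ in the class write
\[
\theta_i^0=(a+\ell_i,b),\qquad\theta_i=(a+\ell_i+\alpha_i,\ b-\beta_i),
\]
where $\ell_i$ is an integer in $[0,L]$. Write $p(x\mid\theta)=\gamma(\theta)g(x\mid\theta)$, where $g(x\mid a,b)=x^{a-1}e^{-bx}$ and $\gamma$ is positive and analytic. Then
\begin{equation}\label{eq:level}
g(x\mid a+\ell+\alpha,\ b-\beta)=g(x\mid a,b)\,\partial_\beta^\ell e^{\alpha\log x+\beta x}.
\end{equation}

Given a polynomial $f(\alpha,\beta)$, define $u$ near the fixed points of the class by $u(a+\ell+\alpha,b-\beta)=\partial_\beta^\ell f(\alpha,\beta)$. Set $u=0$ near the other fixed points. We claim that $T(\gamma u)=0$ for every relation $T$ supported on the fixed points.

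Indeed, the part of the functional $v\mapsto T(\gamma v)$ at the point $(a+\ell,b)$ is $Q_\ell(\partial_\alpha,\partial_\beta)$ for some polynomial $Q_\ell$. Put $Q(s,t)=\sum_\ell t^\ell Q_\ell(s,t)$. Then $T(\gamma u)=Q(\partial_\alpha,\partial_\beta)f(0,0)$. By \eqref{eq:level}, the class contributes $g(x\mid a,b)Q(\log x,x)$ to $Tp$. The functions $x^{a'}(\log x)^le^{-b'x}$, for distinct triples $(a',l,b')$, have distinct orders of growth at infinity, so they are linearly independent. Different classes involve different triples. Hence $Tp=0$ forces $Q=0$, which proves the claim.

Lemma~\ref{lem:transfer}(a), applied to $\gamma u$, now gives $|Sf|\lesssim\|p_\mu\|_1$ for each fixed monomial $f$. Here $S$ has coefficients $c_i=w_i\gamma(\theta_i)$ for $i$ in the class. We give the remaining indices coefficient zero and level zero. After division by $\max_\Theta\gamma$, Lemma~\ref{lem:twodim} applies and bounds each $\|\mu_\ell\|_{\BL}$ by $C\|p_\mu\|_1^{1/R}$. Note that all levels are zero if $L<1$, and that \eqref{eq:signs} holds if $L<2$ and $\mu=G-H$.

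The measure $\gamma\mu$ is the sum, over classes and levels, of isometric images of the measures $\mu_\ell$. Since $1/\gamma$ is Lipschitz on $\Theta$, \eqref{eq:gammainv} follows. \qed

\subsection{Proof of Theorem \ref{thm:gamma}: the lower bound}

The case $L<1$ was covered at the start of this appendix. For the other two cases we need quadrature formulas whose weights have prescribed signs.

\begin{lem}\label{lem:quad}
Let $t\mapsto K_t$, $t\in[0,1]$, be a continuous path of nonzero functions in $L^1[-1,1]$, each with at most one sign change, and let $K_0\ge0\ge K_1$. Let $m\ge1$ and $0\le j\le m$. Then there are $t\in(0,1)$, points $\beta_1,\dots,\beta_m\in(-1,1)$, and weights $\lambda_i$, of which $j$ are negative and $m-j$ positive, such that
\[
\int_{-1}^1PK_t=\sum_{i=1}^m\lambda_iP(\beta_i)\qquad\text{whenever }\deg P\le2m .
\]
\end{lem}

\begin{proof}
Consider the quadratic form $B_t(P)=\int P^2K_t$ on polynomials of degree at most $m$. It is positive definite at $t=0$ and negative definite at $t=1$. Choose $t$ at which its $(j+1)$st smallest eigenvalue vanishes.

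Let $\pi\ne0$ lie in the null space of $B_t$. Then $\pi K_t$ is orthogonal to all polynomials of degree at most $m$, so it changes sign at least $m+1$ times. Hence $\pi$ has $m$ simple roots $\beta_i\in(-1,1)$, and has degree exactly $m$. As this holds for every such $\pi$, the null space is one-dimensional. So $B_t$ has $j$ negative and $m-j$ positive eigenvalues.

Choose the $\lambda_i$ so that the formula is exact in degree below $m$. Division by $\pi$ shows that it is exact in degree up to $2m$. Thus $B_t(P)=\sum_i\lambda_iP(\beta_i)^2$, and Sylvester's law of inertia gives the signs.
\end{proof}

We apply the lemma with $m=2k-3$ and $j=k-1$. If $1\le L<2$, take $K_t=(1-t)1_{[-1,0)}-t1_{[0,1]}$ and $P=\psi'$. Then
\[
\Lambda\psi=\psi(0)-(1-t)\psi(-1)-t\psi(1)-\sum_i\lambda_i\psi'(\beta_i)
\]
vanishes on polynomials of degree below $r=4k-4$. If $L\ge2$, put $u=2t-1$, and take $K_t(\beta)=-(1+\beta)$ for $\beta<u$ and $K_t(\beta)=1-\beta$ for $\beta\ge u$. Integration by parts gives $\int\psi''K_t=\psi(1)-\psi(-1)-2\psi'(u)$. So
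\[
\Lambda\psi=\psi(1)-\psi(-1)-2\psi'(u)-\sum_i\lambda_i\psi''(\beta_i)
\]
vanishes on polynomials of degree below $r=4k-3$.

In both cases, after renaming, $\Lambda\psi=\sum_{i\le2k}c_i\psi^{(\ell_i)}(\beta_i)$ with $\ell_i\le L$ and $|\beta_i|\le1$. Exactly $k$ coefficients are positive and $k$ are negative, and both signs occur at level zero. The function $F(y)=\sum_ic_iy^{\ell_i}e^{\beta_iy}$ is $\Lambda$ applied to $\beta\mapsto e^{\beta y}$. It therefore vanishes to order $r$ at zero, and $|F(y)|\lesssim y^re^y$ for $y\ge0$.

Let $b=(b_-+b_+)/2$ and $g_0=g(\cdot\mid a_-,b)$. For small $\epsilon$ consider
\[
\Delta(x)=g_0(x)F(\epsilon x)=\sum_ic_i\epsilon^{\ell_i}g(x\mid a_-+\ell_i,\ b-\epsilon\beta_i).
\]
Collecting the terms by sign gives $\Delta=Z_+p_G-Z_-p_H$, with $G,H\in\Gc_k$ and $Z_\pm\asymp1$. The measure $G$ has an atom of shape $a_-$ and mass of order one, at distance at least $\epsilon$ from every atom of $H$. So $W_1(G,H)\gtrsim\epsilon$. Moreover,
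\[
p_G-p_H=\frac{\Delta-(Z_+-Z_-)p_H}{Z_+},\qquad|Z_+-Z_-|\le\|\Delta\|_1\lesssim\epsilon^r,\qquad p_H(x)\gtrsim g_0(x)e^{-\epsilon x}.
\]
Hence, for $\epsilon\le b/6$,
\[
h^2(P_G,P_H)\le\int\frac{(p_G-p_H)^2}{p_H}\lesssim\epsilon^{2r}\Big(1+\int x^{2r}e^{3\epsilon x}g_0(x)\,dx\Big)\lesssim\epsilon^{2r}.
\]
This is \eqref{eq:hard}. \qed

\subsection{Proof of Corollary \ref{cor:channel}}

Write $Q$ also for the integral operator. The upper envelope of the new kernel is at most $Q\overline p$, and its lower envelope is at least $Q\underline p$. By the Cauchy--Schwarz inequality, $(Q\overline p)^2/Q\underline p\le Q(\overline p^{\,2}/\underline p)$. So the new kernel is analytic. Since $Q$ is injective, the two kernels have the same relations. Apply Lemma~\ref{lem:transfer}(b) to the new kernel with $u(\theta)=p(\cdot\mid\theta)$. For $\mu$ with at most $N$ atoms, it gives
\[
\|p_\mu\|_1\lesssim\|Qp_\mu\|_1\le\|p_\mu\|_1 .
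\]
Thus the inverse bounds are the same. The pairs in \eqref{eq:hard} remain valid, because $Q$ contracts the Hellinger distance.

The negative binomial kernel arises from $Q(y\mid x)=e^{-x}x^y/y!$. If $Qg=0$ for this $Q$, then all derivatives of the Laplace transform of $g$ vanish at one, so $g=0$. \qed

\subsection{Proof of Theorem \ref{thm:elliptic}}

The lower bound was proved at the start of this appendix. For each kernel in the theorem we show that
\begin{equation}\label{eq:ellinv}
\|\mu\|_{\BL}^{N-1}\lesssim\|p_\mu\|_1
\end{equation}
for all $\mu=\sum_{i\le N}w_i\delta_{\theta_i}$ with $N\ge3$, $|w_i|\le1$ and $\theta_i\in\Theta$. The proof of \eqref{eq:ellinv} does not use the interior point of $\Theta$. Taking $N=2k$ gives the inverse bound, and the statement about maximum likelihood then follows from Theorem~\ref{thm:minimax}(c).

\begin{lem}\label{lem:source}
Let $U\subset\Cb$ be an open disc, $\sigma$ a positive smooth function on $\overline U$, $K\subset U$ a compact set, and $N\ge3$. Let $\mathcal S$ be the Banach space of functions continuous on $\overline U$ that solve $\dv(\sigma\nabla u)=0$ in $U$, with the supremum norm. For $\mu=\sum_{i\le N}w_i\delta_{z_i}$ with $|w_i|\le1$ and $z_i\in K$,
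\[
\|\mu\|_{\BL}^{N-1}\lesssim\delta:=\sup\{|\mu u|:u\in\mathcal S,\ \|u\|_\infty\le1\}.
\]
\end{lem}

\begin{proof}
Let $v$ be the Green potential that solves $\dv(\sigma\nabla v)=\mu$ in $U$ and vanishes on $\partial U$. It is smooth on $\overline U$ away from the $z_i$, and $|\nabla v|=O(|z-z_i|^{-1})$ near $z_i$. For $u\in\mathcal S$ with smooth boundary values, Green's formula gives $\mu u=\int_{\partial U}\sigma u\,\partial_{\mathbf n}v$, where $\partial_{\mathbf n}$ is the outer normal derivative. The boundary values can be prescribed freely, and they bound $u$ by the maximum principle. Since the tangential derivative of $v$ vanishes, we get $\int_{\partial U}|\nabla v|\lesssim\delta$.

Put $F=\partial v\cdot\prod_{i\le N}(z-z_i)$, which is a bounded function. Away from the $z_i$ we have $4\bar\partial\partial v=-\nabla\log\sigma\cdot\nabla v$, and $|\nabla v|=2|\partial v|$ because $v$ is real. Hence $\bar\partial F=AF$ there, with a measurable function $A$ bounded in terms of $\sigma$ alone.

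Let $s$ be the convolution of $A1_U$ with $1/(\pi z)$. It is continuous, bounded in terms of $\sigma$ and $U$, and belongs locally to $W^{1,2}$, with $\bar\partial s=A$ in $U$. By Weyl's lemma, $e^{-s}F$ is holomorphic away from the $z_i$. Being bounded, it is holomorphic in $U$. This is the similarity principle. Fix a smaller disc $U'\supset K$ whose closure lies in $U$. Cauchy's formula gives $|F|\lesssim\int_{\partial U}|F|\lesssim\delta$ on $U'$, that is,
\begin{equation}\label{eq:grad}
|\nabla v(z)|\lesssim\delta\prod_{i\le N}|z-z_i|^{-1}\le\delta\sum_{i\le N}|z-z_i|^{-N},\qquad z\in U'.
\end{equation}

Let $\varphi$ be $1$-Lipschitz with $|\varphi|\le1$. After multiplying by a fixed cutoff equal to one on $K$ and dividing by a constant, we may assume that $\varphi$ is supported in $U'$. For $\epsilon>0$, let $\tau(t)=\int_0^t1_E$, where $E\subset\R$ is the complement of $\bigcup_i[\varphi(z_i)-\epsilon,\varphi(z_i)+\epsilon]$. The function $\tilde\varphi=\tau\circ\varphi$ is $1$-Lipschitz, supported in $U'$, within $2N\epsilon$ of $\varphi$, and constant on the disc of radius $\epsilon$ about each $z_i$. By \eqref{eq:grad} and $N\ge3$,
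\[
|\mu\varphi|\lesssim\epsilon+\Big|\int\sigma\nabla v\cdot\nabla\tilde\varphi\Big|\lesssim\epsilon+\delta\int_{|z|\ge\epsilon}|z|^{-N}\lesssim\epsilon+\delta\epsilon^{2-N}.
\]
Optimizing over $\epsilon$ proves the lemma.
\end{proof}

\textbf{Step 1} (Elliptic kernels). The equation expresses $\partial\bar\partial u$ through first derivatives of $u$. By induction on the order, each $D^\alpha u(\theta)$ is a combination of $u(\theta)$, $\partial^ju(\theta)$ and $\bar\partial^ju(\theta)$, with coefficients that are the same for all solutions. Rewrite a relation $T$ in this way. By part (b) of the definition all its coefficients vanish, so $Tu=0$ for every $u\in\mathcal S$.

Each $u\in\mathcal S$ is real-analytic in $U$, because $\sigma$ is. Lemma~\ref{lem:transfer}(b) therefore gives $|\mu u|\le C_u\|p_\mu\|_1$ for all $\mu$ with at most $N$ atoms. By the uniform boundedness principle we can take $C_u\lesssim\|u\|_\infty$. Lemma~\ref{lem:source} now gives \eqref{eq:ellinv}.

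\textbf{Step 2} (Two planar kernels). The univariate Student kernel is a constant multiple of
\[
y^\nu\big((x-z)(x-\bar z)\big)^{-(\nu+1)/2},\qquad z=m+iy,\quad y=\sqrt{\nu\Sigma}.
\]
Direct differentiation shows that it solves $\dv(y^{1-\nu}\nabla p)=0$. Every compact subset of the upper half-plane lies in a disc whose closure is in the half-plane. The ratios $\partial^jp/p$ and $\bar\partial^jp/p$ are polynomials of exact degree $j$ in $1/(x-z)$ and in $1/(x-\bar z)$, respectively. So a vanishing linear combination has the form
\[
\sum_iR_i(x)\big((x-z_i)(x-\bar z_i)\big)^{-(\nu+1)/2}=0,
\]
where $R_i$ is a polynomial in $1/(x-z_i)$ plus a polynomial in $1/(x-\bar z_i)$. We must show that each $R_i=0$. Continue the identity in $x$ along a path to $z_i$, or to $\bar z_i$, that avoids the other singularities. The other terms stay bounded, so $R_i$ tends to zero at both points. Hence $R_i=0$, and the kernel is elliptic.

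The von Mises kernel, with $s$ on the unit circle of $\Cb$, is a constant multiple of $e_z(s)/I_0(|z|)$. Here $e_z(s)=\exp((\bar zs+z/s)/2)$ and $I_0$ is the modified Bessel function. Both $e_z(s)$ and $I_0(|z|)$ solve $\Delta u=u$ in $z$, so their ratio solves $\dv(I_0^2\nabla p)=0$. The ratios $\partial^jp/p$ and $\bar\partial^jp/p$ are polynomials of exact degree $j$ in $1/s$ and in $s$. So a vanishing combination has the form $\sum_iR_i(s)e_{z_i}(s)=0$, with Laurent polynomials $R_i$. This identity extends to $\Cb\setminus\{0\}$. Let $s\to\infty$ along a ray on which the numbers $\operatorname{Re}(\bar z_is)$ are distinct. The nonzero terms have distinct exponential rates, so every $R_i=0$. This kernel is elliptic too.

\textbf{Step 3} (Projections). As in \cite{bs,doss}, we reduce the dimension by projecting. Define linear maps $A_e:\R^q\to\R^2$ as follows. For the Student kernel let $A_e(m,\Sigma)=(e^\top m,e^\top\Sigma e)$, with $e\in\R^d$. In cases (c) and (d), let $A_e\theta$ be the first two coordinates of $e\theta$, with $e\in SO(q)$. If $q=1$, use the single map $\theta\mapsto(\theta,0)$.

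For $v\ne0$, the map $e\mapsto A_ev$ is analytic on a connected manifold and is not identically zero. So for any $\binom N2$ unit vectors, some $A_e$ annihilates none of them. By compactness of the product of spheres, there are $c>0$ and a finite set of indices $e$ with the following property: for any $\theta_1,\dots,\theta_N$, one of these indices satisfies
\begin{equation}\label{eq:proj}
|A_e\theta_i-A_e\theta_j|\ge c\,|\theta_i-\theta_j|\qquad\text{for all }i,j .
\end{equation}
Fix such an $e$ for the atoms of $\mu$. Let $\gamma$ be a positive Lipschitz function on $\Theta$ that depends only on $e$, and let $\mu'$ be the image of $\gamma\mu$ under $A_e$. If $\varphi$ is bounded and Lipschitz, then by \eqref{eq:proj} so is $(\varphi/\gamma)\circ A_e^{-1}$ on the support of $\mu'$, and this function extends to the plane. Hence $\|\mu\|_{\BL}\lesssim\|\mu'\|_{\BL}$.

For the Student kernel take $\gamma=1$. Under $P_\theta$, the law of $e^\top X$ is the univariate Student kernel $p'$ with parameter $A_e\theta$. So $\|p'_{\mu'}\|_1\le\|p_\mu\|_1$. The change of coordinates in Step 2 is bi-Lipschitz on compact sets, and Steps 1 and 2 give \eqref{eq:ellinv}.

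For the von Mises--Fisher kernel, restrict $p(\cdot\mid\theta)$ to the great circle in the plane spanned by the first two rows of $e$. The restriction is $\gamma(\theta)p'(\cdot\mid A_e\theta)$, where $p'$ is the von Mises kernel and $\gamma$ is positive and analytic. By continuity in $x$, every relation of $p$ annihilates this restriction. Lemma~\ref{lem:transfer}(b) gives $\|p'_{\mu'}\|_1\lesssim\|p_\mu\|_1$, and again Steps 1 and 2 give \eqref{eq:ellinv}.

In case (d) take $\gamma=1$, $\sigma=1$ and a disc $U\supset A_e\Theta$. Lemma~\ref{lem:transfer}(b) applies to $u\circ A_e$ for every $u\in\mathcal S$, since there is no relation to check. We conclude as in Step 1. \qed

\section{Proofs for Section \ref{sec:pointwise}}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Changing one observation changes $Z_n$ by at most $2/n$. By McDiarmid's inequality, $\mathbb P(Z_n>a_n)\le1/n$. Since $W_1$ is bounded, this event contributes $O(1/n)$ to every risk. From now on assume that $Z_n\le a_n$. If $G^*\in\Gc_k$, then $\hat k_n\le k$ and $D_\Phi(\hat G_n(\hat k_n),G^*)\le2a_n$.

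(a) If $\hat k_n=k$, then $D_\Phi(\hat G_n(k),G^*)\le2Z_n$, so the error is $O(Z_n^{1/r_k})$. If $\hat k_n<k$, then $\hat G_n(\hat k_n)-G^*$ has at most $N=2k-1$ atoms. By Theorem~\ref{thm:geometry}(a) and \eqref{eq:gammainv} or \eqref{eq:ellinv}, the error is then $O(a_n^{1/R})$. Here $R=4k-5$ for the gamma and negative binomial kernels with $L\ge1$, and $R=2k-2$ in the other cases. In every case $R<r_k$, so $a_n^{1/R}\lesssim n^{-1/(2r_k)}$. Taking expectations proves (a).

(b) For each $j$, let $Y_j(G)$ be the vector of integrals $P_Gf$ over the finite set given by Theorem~\ref{thm:geometry}(a) with $N=2j$. The map $Y_j$ is injective on $\Gc_j$, and its image is compact and definable. By (O3), we can stratify the image so that, on each stratum, the weights and atoms of $Y_j^{-1}(y)$ are given by $C^1$ functions of $y$.

Define the estimator as follows. Take $j=\hat k_n$, and let $y_n$ be the vector of empirical integrals of the same functions. Among the strata at $\ell_\infty$-distance at most $a_n$ from $y_n$, choose one of least dimension. Such a stratum exists, since $\|Y_j(\hat G_n(j))-y_n\|_\infty\le a_n$. Let $\tilde y$ be a point of its closure nearest to $y_n$, and put $\tilde G_n=Y_j^{-1}(\tilde y)$.

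We have $\|\tilde y-Y_j(\hat G_n(j))\|_\infty\le2a_n$. By Theorem~\ref{thm:geometry}(a) and the triangle inequality, $V(P_{\tilde G_n},P_{G^*})\lesssim a_n$. The uniform bound follows from \eqref{eq:modulus}.

For the pointwise bound, fix $G^*$ with exactly $k$ atoms. If $k>1$, its $D_\Phi$-distance from the compact set $\Gc_{k-1}$ is positive. So $\hat k_n=k$ once $n$ exceeds a threshold depending on $G^*$. Let $S$ be the stratum that contains $y^*=Y_k(G^*)$. It is within $a_n$ of $y_n$. Any other stratum either has $y^*$ in its closure, and then has larger dimension than $S$, or is at a positive distance from $y^*$. So $S$ is chosen for all large $n$, and $\|\tilde y-y^*\|_\infty\le2Z_n\le2a_n$.

Near $y^*$ the closure of $S$ coincides with $S$, and a $C^1$ map on a $C^1$ submanifold is locally Lipschitz. Hence $W_1(\tilde G_n,G^*)\le C(G^*)Z_n$ for large $n$. Taking expectations, and enlarging $C(G^*)$ to cover small $n$, completes the proof.
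\end{proof}

\end{document}
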